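\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\Afu}{\mathbb A^1}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\coH}{\mathrm H}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\rd}{\mathrm d}
\newcommand{\ri}{\mathrm i}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfq}{\mathsf q}
\newcommand{\sfr}{\mathsf r}
\newcommand{\mf}{{\widehat\mu}}
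\newcommand{\symgp}{\mathfrak S}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\flr}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{Airy moments and the Segre cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sabbah and Yu that determines the Hodge numbers of the symmetric power moments of the Airy equation. We identify the de~Rham cohomology of the $k$-th symmetric power with the sign component of the cohomology of the Milnor fiber of the Segre cubic. This cubic has at worst nodes. After one blow-up, Griffiths' method gives half of the Hodge numbers, and Hodge symmetry gives the rest. The computation uses only classical mixed Hodge theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The Airy connection $\Ai$, defined on the affine line by the operator $\partial_z^2-z$, is the counterpart over $\CC$ of a family of cubic exponential sums. The moments of these sums correspond to the spaces $\coH^1_\dR(\Afu,\Sym^k\Ai)$. In the parallel case of Kloosterman sums, Fres\'an, Sabbah and Yu \cite{FSY} showed that no Hodge number exceeds one, and deduced functional equations for the $L$-functions of the moments. In the Airy case the Hodge structure comes with a monodromy automorphism, and the Hodge types $(\sfp,\sfq)$ are pairs of rational numbers (see Section~\ref{subsec:fm}). Sabbah and Yu determined them as follows.

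\begin{thm}[{\cite[Th.\,1.1]{SY}}]\label{thm:main}
For $k\geq2$, the space $\coH^1_\dR(\Afu,\Sym^k\Ai)$ carries a natural finite monodromic mixed Hodge structure. With $k'=\flr{(k-1)/2}$, its Hodge number $h^{\sfp,\sfq}$ is $1$ in the cases listed below, and is $0$ in all others.
\begin{itemize}
\item For $k$ odd: $\sfp+\sfq=k+1$ and $\sfp=(k+2i)/3$, with $1\leq i\leq k'+1$.
\item For $k\equiv2\bmod4$: $\sfp+\sfq=k+1$ and $\min\{\sfp,\sfq\}=(k+2i)/3$, with $1\leq i\leq k'/2$.
\item For $k\equiv0\bmod4$: $\sfp+\sfq=k+1$ and $\min\{\sfp,\sfq\}=(k+2i)/3$, with $1\leq i\leq(k'-1)/2$; and also $\sfp=\sfq=k/2+1$.
\end{itemize}
\end{thm}

The proof in \cite{SY} works with the irregular Hodge filtration attached to the polynomial
\begin{equation}\label{eq:f}
f=\sum_{i=1}^k\bigl(\tfrac13x_i^3-zx_i\bigr).
\end{equation}
It exhibits a basis of the cohomology, and shows that the filtration defined by this basis is contained in the Hodge filtration (for $k$ even, in the range $\sfp\geq k/2+1$ only). The hard part is to turn this inclusion into an equality when $k$ is even. This is done by computing the Hodge numbers of a larger space, by means of mixed Hodge modules, middle convolution and a filtered stationary phase formula. Qin \cite{Qin} has extended the case of odd $k$ to Airy equations whose order is prime to $k$. More recently, Qin and Zhang \cite{QZ} have expressed irregular Hodge numbers in general as classical limit Hodge numbers, and Chuang \cite{Chuang} has studied the local Galois representations arising from the varieties of \cite{SY}.

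We give here a direct proof of Theorem~\ref{thm:main}. In suitable coordinates $(y,\lambda,w)$ one has $f=g(y)+\lambda w$, where $g$ is the restriction of $\frac13\sum y_i^3$ to the hyperplane $\sum y_i=0$. The question thus concerns the affine variety $g^{-1}(1)$. The projective hypersurface $g=0$, known as the Segre cubic, is smooth for $k$ odd and has only nodes for $k$ even. We blow up the nodes. For $\sfp\geq k/2+1$, the complex computing the Hodge filtration then differs from the one computing the pole order filtration by multiples of the exceptional divisor that are too small to affect cohomology. This gives \emph{equality} of the two filtrations at once, and the hard part of the original proof is no longer needed.

Several ingredients come from earlier work. The polynomial $f$, the basis of Lemma~\ref{lem:basis} and the final use of Hodge symmetry are those of \cite{SY}, which follows \cite{FSY} on these points. The varieties $\sum y_i=\sum y_i^3=0$ appear in Livn\'e's work on moments of cubic exponential sums \cite{Livne1,Livne2}. The equality of the two filtrations (Proposition~\ref{prop:FG}) is due to Griffiths \cite{Griffiths} and Steenbrink \cite{Steenbrink} in the smooth case. In the nodal case it is due to Dimca and Saito \cite[Th.\,2]{DS}, who use Hodge modules and Thom--Sebastiani theorems. We prove it by an elementary computation on the blow-up, in the spirit of the treatment of ordinary singularities in \cite{MP}. None of these results is assumed below.

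\subsubsection*{Organization of the paper}
Section~\ref{sec:milnor} fixes the conventions and describes the cohomology of the Milnor fiber of a cubic form. Section~\ref{sec:nodal} treats its weights and its Hodge filtration when the cubic is nodal. In Section~\ref{sec:airy} we relate $\Sym^k\Ai$ to the Segre cubic. We also check there that our Hodge structure is the one of \cite{SY}; Hodge modules occur only in this check, because they occur in the definition given in loc.\,cit. The theorem follows in Section~\ref{sec:proof} by counting dimensions.

\section{The Milnor fiber of a cubic form}\label{sec:milnor}

\subsection{Finite monodromic mixed Hodge structures}\label{subsec:fm}
Such a structure is a graded polarizable mixed Hodge structure $H$ together with an automorphism $T$ of finite order. We write $H_\zeta$ for the eigenspaces of $T$, and $H_{\neq1}$ for the sum of those with $\zeta\neq1$. Following \cite{SS} and \cite[\S2]{SY}, one renumbers the filtrations by setting, for $\sfp\in\QQ$ and $\ell\in\ZZ$,
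\begin{equation}\label{eq:renumber}
F_\mf^\sfp H=\sum_{\sfr\in\QQ,\ \sfr\geq\sfp}F^{\flr{\sfr}}H_{\exp(2\pi\ri\sfr)},
\qquad
W^\mf_\ell H=W_\ell H_1\oplus W_{\ell-1}H_{\neq1}.
\end{equation}
The Hodge numbers are $h^{\sfp,\sfq}=\dim\gr^\sfp_{F_\mf}\gr^{W^\mf}_{\sfp+\sfq}H$. In other words, the types are unchanged on~$H_1$, while the type $(p,q)$ with eigenvalue $\exp(2\pi\ri\alpha)$, $0<\alpha<1$, becomes $(p+\alpha,q+1-\alpha)$. Hence
\begin{equation}\label{eq:symmetry}
h^{\sfp,\sfq}=h^{\sfq,\sfp}\quad\text{and}\quad\dim\gr^\sfp_{F_\mf}H=\sum_\sfq h^{\sfp,\sfq}.
\end{equation}

\subsection{Twisted de~Rham cohomology}
We write $\Omega^j$ for the space of polynomial $j$-forms on an affine space.

\begin{notation}
For $\varphi\in\CC[\xi]=\CC[\xi_1,\dots,\xi_r]$, we set
\[
B(\varphi)=\CC[\xi]\Big/\sum_i\Bigl(\partial_{\xi_i}-\frac{\partial\varphi}{\partial\xi_i}\Bigr)\CC[\xi]
\;\simeq\;\Omega^r/(\rd-\rd\varphi\wedge)\,\Omega^{r-1},
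\]
the isomorphism being multiplication by $\rd\xi_1\wedge\dots\wedge\rd\xi_r$. When the variables are given positive degrees, $G_mB(\varphi)$ is the image of the polynomials of degree $\leq m$. If $\varphi_1$ and $\varphi_2$ involve disjoint sets of variables, then $B(\varphi_1+\varphi_2)=B(\varphi_1)\otimes B(\varphi_2)$ as filtered spaces.
\end{notation}

Let $g\neq0$ be a cubic form on a vector space $V$ of dimension $n+1\geq2$. Linear coordinates on $V$ and their differentials are given degree one. The Milnor fiber $M=g^{-1}(1)$ is smooth and affine of dimension $n$. We equip $\coH^n(M)$ with Deligne's mixed Hodge structure and with the monodromy $T$, which is the pullback by $y\mapsto\exp(-2\pi\ri/3)\,y$. Let $\iota$ be the contraction with the Euler vector field, and let $\varpi$ be the image under $\iota$ of the coordinate volume form. The next lemma is classical (cf.\ \cite[Chap.\,6]{Dimca}).

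\begin{lemma}\label{lem:milnor}
There is an isomorphism $B(g)\simeq\coH^n(M,\CC)$ which sends a homogeneous polynomial $A$ of degree $3s-n-1$ to the class of $\Gamma(s)\,A\varpi|_M$.
\end{lemma}

\begin{proof}
By the algebraic de~Rham theorem, $\coH^n(M,\CC)$ is the quotient of $\Omega^n$ by the subspace $\rd\Omega^{n-1}+\rd g\wedge\Omega^{n-1}+(g-1)\Omega^n$. For $\omega\in\Omega^{n+1}$ and $\eta\in\Omega^n$ homogeneous of degree $3s>0$, set
\[
\Phi(\omega)=\Gamma(s)\,\iota\omega\in\coH^n(M,\CC),\qquad
\Psi(\eta)=\frac{\rd\eta}{3\Gamma(s+1)}\in B(g).
\]
Recall that $\iota\,\rd g=3g$, and that $\rd\iota+\iota\rd=3s$ in degree $3s$. Therefore $\Phi(\rd\eta)$ and $\Phi(\rd g\wedge\eta)$ are both equal to $3\Gamma(s+1)\eta$, and $\Phi$ is well defined on $B(g)$.

In $B(g)$ we have $\rd\eta=\rd g\wedge\eta$, so $\Psi$ kills $\rd g\wedge\Omega^{n-1}$ as well as $\rd\Omega^{n-1}$. We also have there $3g\omega=\rd g\wedge\iota\omega=\rd\iota\omega=3s\omega$. Hence $\rd(g\eta)=\rd g\wedge\eta+g\,\rd\eta=(1+s)\rd\eta$, that is, $\Psi(g\eta)=\Psi(\eta)$. Thus $\Psi$ is well defined on $\coH^n(M,\CC)$. The same formulas show that $\Phi$ and $\Psi$ are mutually inverse.
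\end{proof}

\section{Hodge properties of nodal cubics}\label{sec:nodal}
We keep the preceding notation, and we assume that the hypersurface $Y\subset\PP^n$ defined by $g$ is smooth or has only nodes (ordinary double points, with $n\geq2$). Let $\pi:X\to\PP^n$ be the blow-up of the nodes, $E$ the exceptional divisor and $Z$ the strict transform of $Y$. Then $Z$ is smooth, $D=Z+E$ has normal crossings, $Z\cap E$ is a disjoint union of smooth quadrics of dimension $n-2$, and
\[
\pi^*Y=Z+2E.
\]
The Milnor fiber $M$ is the \'etale triple cover of $U=\PP^n\smallsetminus Y=X\smallsetminus D$ obtained by extracting a cube root of $g$.

\subsection{Weight filtration}
We use the following facts from \cite[\S3.2]{HodgeII}. For a smooth variety $S$, the weights of $\coH^n(S)$ are $\geq n$ and, dually, those of $\coH^n_{\mathrm c}(S)$ are $\leq n$. The space $W_n\coH^n(S)$ is the image of the cohomology of any smooth compactification. If the boundary has simple normal crossings, and $S_m$ is the disjoint union of the $m$-fold intersections of its components, then $\gr^W_{n+m}\coH^n(S)$ is a subquotient of $\coH^{n-m}(S_m)(-m)$.

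\begin{lemma}\label{lem:weights}
The Hodge number $h^{\sfp,\sfq}$ of $\coH^n(M)$ vanishes unless $\sfp+\sfq=n+1$, or $n$ is even and $\sfp=\sfq=n/2+1$.
\end{lemma}

\begin{proof}
Let $\zeta\neq1$ be a cube root of unity. Then $\coH^n(M)_\zeta$ is the cohomology of a rank-one local system on $U$. Its monodromies around $Z$ and $E$ are nontrivial, because the multiplicities $1$ and~$2$ are prime to $3$. It therefore has no cohomology near any point of $D$, and $\coH^n_{\mathrm c}(M)_\zeta\to\coH^n(M)_\zeta$ is bijective. So $\coH^n(M)_{\neq1}$ is pure of weight $n$, which \eqref{eq:renumber} turns into $n+1$.

There remains $\coH^n(M)_1=\coH^n(U)$. The weight $n$ does not occur, since the hyperplane class of $\PP^n$ vanishes in $\coH^2(U,\QQ)$. The weights $>n+2$ do not occur, since $D$ has no triple points. Lastly, $\gr^W_{n+2}\coH^n(U)$ is a subquotient of $\coH^{n-2}(Z\cap E)(-2)$, which is zero for $n$ odd and of type $(n/2+1,n/2+1)$ for $n$ even.
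\end{proof}

\subsection{Hodge filtration}
Fix $\sfp\in\frac13\ZZ$ and set
\[
p=\flr{\sfp},\qquad\alpha=\sfp-p,\qquad\beta=2\sfp-\flr{2\sfp},\qquad\zeta=\exp(2\pi\ri\sfp).
\]
We work in the analytic topology. Let $\gamma$ be a local equation of $Y$, and write $\gamma=te^2$ locally on~$X$, where $t$ and $e$ are equations of $Z$ and $E$ (with $e=1$ away from $E$). One can take $\gamma=g/y_0^3$ for a linear form $y_0$, and then $\gamma^{1/3}=1/y_0$ on $M$. So the forms on $M$ on which $T$ acts by $\zeta$ are locally the products of $\gamma^\sfp$ by forms on $U$. Those with logarithmic growth make up the complex
\[
\cC^\bullet=t^\alpha e^\beta\,\Omega_X^\bullet(\log D).
\]
We use the standard description of the Hodge filtration of a cyclic cover (\cite{Esnault}, \cite[\S3]{EV}):
\begin{equation}\label{eq:log}
F^p\coH^n(M)_\zeta=\operatorname{im}\bigl[\HH^n(X,\cC^{\geq p})\to\coH^n(M,\CC)\bigr].
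\end{equation}
This is Deligne's definition, applied to a toroidal resolution $\rho:\overline M\to X$ of the normalization of $X$ in $M$. Indeed, the sheaves of logarithmic forms on $\overline M$ are the $\rho^*\Omega^j_X(\log D)$, and the $\zeta$-part of $R\rho_*\cO_{\overline M}$ is $\cC^0$ because toric singularities are rational.

\begin{prop}\label{prop:FG}
Let $\sfp\in\frac13\ZZ$. Assume that $\sfp\geq0$ if $Y$ is smooth, and that $\sfp\geq n/2+1$ if $Y$ has nodes. Then, under the isomorphism of Lemma~\ref{lem:milnor},
\[
F^\sfp_\mf\coH^n(M)=G_{2n+2-3\sfp}B(g).
\]
\end{prop}

\begin{proof}
The assumption is preserved when $\sfp$ increases. By \eqref{eq:renumber}, it is thus enough to show that $F^p\coH^n(M)_\zeta$ consists of the classes of $A\varpi$ with $A$ homogeneous of degree $2n+2-3\sfp$. We can assume $p\leq n$, as both spaces are zero otherwise. For $p\leq j\leq n$, put $s_j=j+1-\sfp>0$ and
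\[
\cK^j=t^{-s_j}e^\beta\,\Omega^j_X(\log E),\qquad
\cP^j=\gamma^{-s_j}\,\Omega^j_{\PP^n}\simeq\Omega^j_{\PP^n}(3s_j).
\]
For $j<p$ put $\cK^j=0$ and $\cP^j=0$. With the exterior derivative, $\cK^\bullet$ and $\cP^\bullet$ are complexes on $X$ and $\PP^n$ respectively. Both agree with $\cC^{\geq p}$ over $U$, so their hypercohomology maps to the cohomology of $M$ by restriction.

\smallskip\noindent
\emph{Step 1: the inclusion $\cC^{\geq p}\subset\cK^\bullet$ is a quasi-isomorphism.}
This is the usual reduction of poles along a smooth divisor. The two complexes are equal away from $Z$. Near a point of $Z$, take coordinates that include $t$, and also $e$ if the point lies on $E$. Contraction with $t\partial_t$ preserves $\cC^\bullet$, sends $\cK^j$ to $\cK^{j-1}$ for $j>p$, and sends $\cK^p$ to $\cC^{p-1}$. By Cartan's formula, the Lie derivative along $t\partial_t$ is therefore homotopic to zero on
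\[
\cK^\bullet/\cC^{\geq p}=(\cK^\bullet+\cC^\bullet)/\cC^\bullet\subset t^{-n-1}\cC^\bullet/\cC^\bullet.
\]
On $t^{-m}\cC^\bullet/t^{-m+1}\cC^\bullet$ it acts as the scalar $\alpha-m$, which is nonzero for $m\geq1$. On $\cK^\bullet/\cC^{\geq p}$ it is thus annihilated by a polynomial with nonzero constant term, hence is invertible. It follows that $\cK^\bullet/\cC^{\geq p}$ is acyclic.

\smallskip\noindent
\emph{Step 2: $R\pi_*\cK^j=\cP^j$.}
We can assume that $Y$ has nodes. In a chart, $\pi$ is given by $(e,v_2,\dots,v_n)\mapsto(e,ev_2,\dots,ev_n)$, which shows that $\pi^*\Omega^j_{\PP^n}=e^j\,\Omega^j_X(\log E)$. Hence, for $p\leq j\leq n$,
\[
\pi^*\cP^j=t^{-s_j}e^{j-2s_j}\,\Omega^j_X(\log E)
\quad\text{and}\quad
\cK^j=(\pi^*\cP^j)(a_jE),\quad a_j=\flr{2\sfp}-j-2.
\]
Since $n/2+1\leq\sfp<j+1$, we have $n+2\leq\flr{2\sfp}\leq2j+1$, and so
\[
0\leq a_j\leq n-1.
\]
For $1\leq a\leq n-1$, the restriction of $\cO_X(aE)$ to a component of $E$ is $\cO_{\PP^{n-1}}(-a)$, which has no cohomology. By induction on $a$, we get $R\pi_*\cO_X(aE)=R\pi_*\cO_X=\cO_{\PP^n}$ for $0\leq a\leq n-1$. We conclude with the projection formula.

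\smallskip\noindent
\emph{Step 3: end of the proof.}
By \eqref{eq:log} and the first two steps, $F^p\coH^n(M)_\zeta$ is the image of $\HH^n(\PP^n,\cP^\bullet)$. Bott's theorem \cite{Bott} states that $\coH^q(\PP^n,\Omega^j_{\PP^n}(m))=0$ for $q>0$ and $m>0$. So $\HH^n(\PP^n,\cP^\bullet)$ is spanned by the global sections of $\cP^n$. These are the forms $A\varpi/g^{s_n}$ with $A$ homogeneous of degree $3s_n-n-1=2n+2-3\sfp$, and on $M$ they read $A\varpi$.
\end{proof}

\section{The Airy connection and its symmetric powers}\label{sec:airy}

\subsection{A basis of the de~Rham cohomology}
The connection $\Ai$ is the free $\CC[z]$-module with basis $v_0,v_1$, with the derivation $\nabla$ given by $\nabla v_0=v_1$ and $\nabla v_1=zv_0$. The elements $u_a=v_0^{k-a}v_1^a$ ($0\leq a\leq k$) form a basis of $\Sym^k\Ai$, and
\[
\nabla u_a=(k-a)u_{a+1}+az\,u_{a-1}.
\]
The space $\coH^1_\dR(\Afu,\Sym^k\Ai)$ is the cokernel of $\nabla$. We set $\deg z=2$ and $\deg u_a=a$, and we let $G_m$ be the image in this cokernel of the elements of degree $\leq m$. We also set
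\[
d_k=\begin{cases}(k+1)/2&\text{if $k$ is odd},\\ k/2-1&\text{if $k$ is even}.\end{cases}
\]

\begin{lemma}\label{lem:basis}
For $k\geq2$, the classes $\omega_i$ of $z^{i-1}u_0$, $1\leq i\leq d_k$, form a basis of $\coH^1_\dR(\Afu,\Sym^k\Ai)$. Those with $2i-2\leq m$ form a basis of $G_m$.
\end{lemma}

\begin{proof}
In the variable $\tau=-z$, the relations defining the cokernel are
\[
(k-a)P\,u_{a+1}=(\partial_\tau P)\,u_a+a\tau P\,u_{a-1}\qquad(P\in\CC[\tau],\ 0\leq a\leq k).
\]
Those with $a<k$ eliminate $u_1,\dots,u_k$ without raising degrees. Namely, they amount to $Pu_a=L_a(P)u_0$, for the differential operators defined by
\[
L_{-1}=0,\qquad L_0=1,\qquad(k-a)L_{a+1}=L_a\partial_\tau+aL_{a-1}\tau.
\]
The relation with $a=k$ then identifies the cokernel with $\CC[\tau]/L\,\CC[\tau]$, where $L=L_k\partial_\tau+kL_{k-1}\tau$.

By the recursion, $L$ is a linear combination, with positive coefficients, of all the words having $b$ letters $\partial_\tau$ and $c$ letters $\tau$, with $b+2c=k+1$. Such a word sends $\tau^j$ to a nonnegative multiple of $\tau^{j+c-b}$. The largest value of $c-b$ is $d_k$. It is attained by $\tau^{(k+1)/2}$ or by $\partial_\tau\tau^{k/2}$, according to the parity of $k$, and this word kills no $\tau^j$. Hence $L(\tau^j)$ has degree exactly $j+d_k$ in $\tau$ for each $j\geq0$. Both assertions follow.
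\end{proof}

In particular the cohomology vanishes for $k=2$, as Theorem~\ref{thm:main} asserts. We assume from now on that $k\geq3$.

\subsection{The Segre cubic}
We apply Sections~\ref{sec:milnor} and~\ref{sec:nodal} to
\[
V=\Bigl\{y\in\CC^k\Bigm|\sum y_i=0\Bigr\},\qquad g=\frac13\sum y_i^3,\qquad n=k-2.
\]
The symmetric group $\symgp_k$ acts on $M$, and it acts on $B(g)$ through its action on polynomials.

\begin{lemma}\label{lem:nodes}
The cubic $Y$ is smooth if $k$ is odd, and has only nodes if $k$ is even.
\end{lemma}

\begin{proof}
At a critical point of $g$ on $V$, all the $y_i^2$ are equal. So the singular points of $Y$ are given by the vectors $\epsilon\in\{\pm1\}^k$ with $\sum\epsilon_i=0$, and there are none for $k$ odd. For such a vector and for $v\in V$, we have $g(\epsilon+v)=\sum\epsilon_iv_i^2+g(v)$. The quadratic form $\sum\epsilon_iv_i^2$ is nondegenerate on $\CC^k$, the vector $\epsilon$ is isotropic, and its orthogonal is $V$. The induced form on $V/\CC\epsilon$ is therefore nondegenerate.
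\end{proof}

\begin{lemma}\label{lem:reduction}
There is a natural isomorphism $\coH^1_\dR(\Afu,\Sym^k\Ai)\simeq B(g)^{\symgp_k}$ which identifies the filtrations $G_\bullet$ on the two sides.
\end{lemma}

\begin{proof}
We have $\Ai=\CC[x,z]/(\partial_x-x^2+z)\CC[x,z]$, with $\nabla=\partial_z+x$, $v_0=1$ and $v_1=x$. Indeed, the relations $x^{m+2}=zx^m+mx^{m-1}$ reduce each polynomial to a unique $\CC[z]$-linear combination of $1$ and $x$. If $\deg x=1$, this reduction does not raise degrees. Taking the $k$-th tensor power over $\CC[z]$, we find that the cokernel of $\nabla$ on $\Ai^{\otimes k}$ is $B(f)$, with $f$ as in \eqref{eq:f}. Averaging over $\symgp_k$ gives $\coH^1_\dR(\Afu,\Sym^k\Ai)=B(f)^{\symgp_k}$ as filtered spaces.

Now write $x_i=y_i+\lambda$ with $y\in V$. Then
\begin{equation}\label{eq:split}
f=g(y)+\lambda w,\qquad\text{where }w=\sum y_i^2+\frac k3\lambda^2-kz.
\end{equation}
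The change of coordinates $(x,z)\mapsto(y,\lambda,w)$ has constant nonzero Jacobian. It is homogeneous if $\deg\lambda=1$ and $\deg w=2$, and $\symgp_k$ fixes $\lambda$ and $w$. Hence $B(f)=B(g)\otimes B(\lambda w)$, compatibly with the filtrations and with $\symgp_k$. Finally $B(\lambda w)=\CC\cdot1$, since the cokernel of $\partial_\lambda-w$ on $\CC[\lambda,w]$ is $\CC[\lambda]$, on which $\partial_w-\lambda$ acts as multiplication by $-\lambda$.
\end{proof}

\subsection{The finite monodromic mixed Hodge structure}
The group $\symgp_k$ acts on $\varpi$ by the sign character $\chi$. Denoting isotypic components by an exponent, we obtain from Lemmas~\ref{lem:milnor} and~\ref{lem:reduction}
\begin{equation}\label{eq:iso}
\coH^1_\dR(\Afu,\Sym^k\Ai)\simeq\coH^{k-2}(M,\CC)^\chi.
\end{equation}

\begin{defi}
By means of \eqref{eq:iso}, we equip $\coH^1_\dR(\Afu,\Sym^k\Ai)$ with the finite monodromic mixed Hodge structure $H^{(k)}=\coH^{k-2}(M,\QQ)^\chi(-1)$.
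\end{defi}

The next statement is not used in the computation. It shows that we are proving the theorem for the same structure as Sabbah and Yu.

\begin{prop}
The structure $H^{(k)}$ is isomorphic to the one defined in \cite[\S\S5--6]{SY}.
\end{prop}

\begin{proof}
Consider the mixed Hodge module $N=(\mathcal H^0f_*\QQ^{\mathrm H}_{\mathbb A^{k+1}}[k+1])^\chi$ on $\Afu_\theta$, in the sense of \cite{Saito}. The structure of \cite{SY} is the space of vanishing cycles at $\theta=0$, with its monodromy, of the exponential mixed Hodge structure attached to $N$. The latter differs from $N$ only by constant objects, so this space is $\phi_\theta N$.

The polynomial $f$ is weighted homogeneous of degree $3$. The preimage of a disc centered at $0$ is thus contractible, and $(Rf_*\QQ)^\chi$ has zero stalk at $0$. The morphism of mixed Hodge structures $\mathrm{can}:\psi_\theta N\to\phi_\theta N$ is therefore an isomorphism. By homogeneity again, extracting a cube root of $\theta$ turns $f$, over $\Gm$, into the trivial family with fiber $M'=f^{-1}(1)$. Hence $\psi_\theta N=\coH^k(M')^\chi$, and the monodromy is the pullback by the weighted action of $\exp(-2\pi\ri/3)$.

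By \eqref{eq:split}, the divisor $\lambda=0$ in $M'$ is $M\times\Afu_w$. Its complement is $V\times\Gm$, whose cohomology has no $\chi$-component. So the Gysin map $\coH^{k-2}(M)^\chi(-1)\to\coH^k(M')^\chi$ is an isomorphism, and it commutes with the monodromy.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Set $\sfq_i=(k+2i)/3$ and $\sfp_i=k+1-\sfq_i$. By Lemma~\ref{lem:nodes}, the results of Section~\ref{sec:nodal} apply with $n=k-2$. The Tate twist in $H^{(k)}$ adds $1$ to $\sfp$ and to $\sfq$. Lemma~\ref{lem:weights} thus shows that the Hodge numbers of $H^{(k)}$ satisfy
\begin{equation}\label{eq:W}
h^{\sfp,\sfq}=0\quad\text{unless $\sfp+\sfq=k+1$, or $k$ is even and $\sfp=\sfq=k/2+1$}.
\end{equation}
Proposition~\ref{prop:FG} and Lemmas~\ref{lem:basis} and~\ref{lem:reduction} give, for $\sfp\in\frac13\ZZ$,
\begin{equation}\label{eq:F}
F^\sfp_\mf H^{(k)}=G_{2k+1-3\sfp}=\bigoplus_{\substack{1\leq i\leq d_k\\ \sfp_i\geq\sfp}}\CC\,\omega_i
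\qquad\text{if }
\begin{cases}\sfp\geq1&\text{($k$ odd)},\\ \sfp\geq k/2+1&\text{($k$ even)}.\end{cases}
\end{equation}

\subsection{The case of odd \texorpdfstring{$k$}{k}}
Here $d_k=k'+1$, and $\sfp_i=\sfq_{d_k+1-i}>1$ for $1\leq i\leq d_k$. By \eqref{eq:F} and \eqref{eq:W}, each type $(\sfp_i,\sfq_i)$ occurs exactly once. As $\dim H^{(k)}=d_k$, there is no other type. This is the first case of the theorem.

\subsection{The case of even \texorpdfstring{$k$}{k}}
Here $d_k=k'=k/2-1\geq k/4$, and $\sfp_i>k/2+1$ if and only if $i<k/4$. For $1\leq i<k/4$, the type $(\sfp_i,\sfq_i)$ occurs exactly once by \eqref{eq:F} and \eqref{eq:W}, and so does $(\sfq_i,\sfp_i)$ by \eqref{eq:symmetry}. These types are pairwise distinct, because $\sfq_i<k/2$.

If $k\equiv2\bmod4$, the condition on $i$ reads $1\leq i\leq k'/2$. We have found $k'=\dim H^{(k)}$ types, so there is no other.

If $k\equiv0\bmod4$, it reads $1\leq i\leq(k'-1)/2$. We have found $k'-1$ types, so exactly one type $(\sfp,\sfq)$ remains. By \eqref{eq:F}, the Hodge filtration jumps at $\sfp_{k/4}=k/2+1$, which is not the first index of any of the previous types. Hence $\sfp=k/2+1$, and \eqref{eq:symmetry} forces $\sfq=\sfp$.\qed

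\end{document}
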